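# On the Response of the General Vortex Gas to an External Flow

Claude

*Autonomous unpublished manuscript*

**Abstract**

The generating function for the momentum of the general vortex gas, whose circulations may be arbitrary non-zero integers, is studied on the square lattice. Its behavior in a weak imaginary flow $s$ is determined for every temperature below the Kosterlitz–Thouless temperature and all sufficiently small fugacities. It is shown to be a polynomial, plus a term proportional to $|s|^{2\pi\Upsilon-2}$, plus a smaller remainder. Here $\Upsilon$ is the renormalized stiffness in units of the temperature. The amplitude of the singular term is identified and is non-zero unless unit circulations are suppressed. The response of order $2k$ is then found to exist if and only if $\Upsilon>(k+1)/\pi$.

## 1. Introduction.

Kosterlitz and Thouless [1] explained superfluidity in films by the binding of vortices into pairs, and Nelson and Kosterlitz [2] deduced that the stiffness $\Upsilon$ drops from $2/\pi$ to zero at the transition. Speliotopoulos and Morrison [3] approached the same system through its response to a uniform flow $E$, which couples to the polarization, or momentum, of the vortices. They allowed all integer circulations. Their central formulas, (29) and (46) of [3], express the logarithm of the partition function below $T_{kt}$ as a multiple of $\log|E|$ plus a power series in $|E|^2$. The singular term is their signature of superfluidity. The argument is heuristic, and the existence of the power series is assumed.

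Much has since been proved about this phase. Its existence is due to Fröhlich and Spencer [4]. The renormalization group flow at small fugacity was controlled by Dimock and Hurd [5] and, on the transition line, by Falco [6]. Gaussian scaling limits for the discrete Gaussian model were obtained in [7], and are extended to the whole rough phase in [8]. Sharp Villain correlations are found in [9], and multipole formation is studied in [10]. The dependence on a uniform flow, which is the surface tension of the dual height model, is less well understood. Durand and Lammers [11] prove a quadratic bound at zero slope for the heights dual to the XY model. For the integrable six-vertex model the quadratic coefficient is computed in [12]. To our knowledge the leading singularity has not been established for any non-integrable model in this phase.

We shall determine it for the dilute gas. Its form can be guessed. A single pair of separation $x$ has weight $|x|^{-2\pi\Upsilon}$, and the Fourier transform of this weight contains $|s|^{2\pi\Upsilon-2}$. Analogous powers were derived for the XXZ chain by Lukyanov [13], and account for its divergent nonlinear Drude weights [14]. The difficulty is that at low temperature this term lies beneath many orders of regular terms, none of which can be computed. We shall stop the renormalization group at a length slightly shorter than $1/|s|$. At that length the neutral part of the interaction depends analytically on $s$, while the charged part is small enough to be treated to second order.

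Our renormalization step is a variant of those in [5]–[7] and [15]–[17], and the complex translation used for charged terms goes back to [18] and [4]. We prove the estimates we need in full.

The constants $C$ and $c$ depend only on the temperature. They never depend on the scale, the volume, or the block ratio $L$ introduced below. Dependence on $L$ is shown by a subscript, and is also allowed in the symbol $O(\cdot)$ outside Section 3. Lattice gradients are forward differences.

**Section 2** defines the gas and states the result. **Section 3** constructs the renormalization step. **Section 4** treats the gas without a flow and **Section 5** the gas with one. The singularity is extracted in **Section 6**, and its consequences are drawn in **Section 7**. One Gaussian estimate is left to the **Appendix**.

## 2. Background.

Let $\mathbb T$ be the square lattice torus of side $M=100L^N$. Each site carries a circulation $q_x\in\mathbb Z$, with $\sum q_x=0$. A configuration has weight

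$$\prod_x z_{q_x}\,\exp\Big(-\frac\beta2\big(q,(-\Delta)^{-1}q\big)\Big),\qquad z_0=1,\quad z_q=z_{-q}\ge0. \tag{1}$$

We put $b=\beta/2\pi$. In the notation of [3], $b=4T_{kt}/T$, so $T<T_{kt}$ means $\beta>8\pi$. The polarization $P=\sum q_x x$ is defined modulo $M$, and its generating function is

$$p_N(s)=M^{-2}\log\langle e^{is\cdot P}\rangle,\qquad s\in(2\pi/M)\mathbb Z^2. \tag{2}$$

Thus $s$ is an imaginary flow. These grids increase with $N$ and their union is dense. For $s$ in the union, $p(s)$ denotes *any* limit point of $p_N(s)$.

We also need the potential kernel of $-\Delta$ on $\mathbb Z^2$ [19], which satisfies

$$\mathfrak a(x)=\frac1{2\pi}\log|x|+c_0+O(|x|^{-2}),\qquad c_0=\frac{2\gamma_{\rm Euler}+\log 8}{4\pi}. \tag{3}$$

**Theorem.** *Let $\beta>8\pi$. There are $h,\delta,\epsilon>0$ and an integer $L$, depending only on $\beta$, with the following property. Suppose that $\|z\|\equiv\sum_{q\ne0}z_qe^{2h|q|}\le\epsilon$. Then there are real numbers*

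$$\beta'=\beta+O(\|z\|)>8\pi,\qquad z_*=z_1+O(\|z\|^2),$$

*and a polynomial $\Pi$ such that, as $s\to0$,*

$$p(s)=-\frac12\Big(\frac1{\beta'}-\frac1\beta\Big)|s|^2+O(|s|^{2+\delta}), \tag{4}$$

$$p(s)=\Pi(s)+z_*^2e^{-\beta'c_0}\,u_\alpha(s)+O(|s|^{\alpha+\delta}),\qquad \alpha=\frac{\beta'}{2\pi}-2. \tag{5}$$

*Here*

$$u_\alpha(s)=\begin{cases}\dfrac{\pi\,\Gamma(-\alpha/2)}{2^{\alpha}\,\Gamma(1+\alpha/2)}\,|s|^\alpha,&\alpha\notin2\mathbb Z,\\[3mm] \dfrac{(-1)^{k+1}\pi}{2^{2k-1}(k!)^2}\,|s|^{2k}\log|s|,&\alpha=2k.\end{cases} \tag{6}$$

Equation (4) identifies $\beta/\beta'$ as the dielectric constant. Hence $\Upsilon=\beta'/4\pi^2$ is the renormalized stiffness, and $\alpha=2\pi\Upsilon-2$.

The proof uses the sine-Gordon representation. Let $\varphi$ be the Gaussian field with covariance $\beta(-\Delta)^{-1}$, whose constant mode is uniform on $[0,2\pi]$. Let $w(\varphi)=\sum_qz_qe^{iq\varphi}$, which is positive when $\|z\|<1$. Expanding the products gives

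$$\langle e^{is\cdot P}\rangle=\frac{\mathbb E_\beta\prod_xw(\varphi_x+s\cdot x)}{\mathbb E_\beta\prod_xw(\varphi_x)}. \tag{7}$$

We move part of the Gaussian weight into the interaction. Put $1/\beta'=1/\beta+\sigma_0$, with $\sigma_0$ to be chosen, and

$$Q(X,\varphi)=\frac14\sum_{x\in X}\sum_{y\sim x}(\varphi_x-\varphi_y)^2,\qquad Z_0(\varphi)=e^{\sigma_0Q(\mathbb T,\varphi)}\prod_xw(\varphi_x).$$

Since $Q(\mathbb T,\varphi+s\cdot x)=Q(\mathbb T,\varphi)+\frac12M^2|s|^2$,

$$p_N(s)=-\frac{\sigma_0}2|s|^2+M^{-2}\log\frac{\mathbb E_{\beta'}Z_0(\varphi+s\cdot x)}{\mathbb E_{\beta'}Z_0(\varphi)}. \tag{8}$$

We write $b'=\beta'/2\pi$ and $\nu=\frac14\min\{1,(b-4)/4\}$, and we always keep $|b'-b|\le4\nu$.

Next we decompose the covariance. By [20] there are polynomials $W_t$ of degree at most $t$, non-negative on $[0,8]$, such that $1/\lambda=\int_0^\infty tW_t(\lambda)\,dt$ for $0<\lambda\le8$. They obey $W_t(\lambda)\le C_m(1+t^2\lambda)^{-m}$ for every $m$ when $t\ge1$, and $W_t={\rm const}/t$ when $t<1$.

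Put $\ell_j=100L^j$. Let $C_j$ be the integral of $\beta'tW_t(-\Delta)$ over $\ell_j/2<t\le\ell_{j+1}/2$, the lower limit being $0$ for $j=0$. Then $C_j$ is positive semidefinite and has range at most $\ell_{j+1}/2$. With $\lambda$ the symbol of $-\Delta$,

$$\hat C_j\le C\ell_{j+1}^2,\qquad\sum_{i\ge j}\hat C_i\le\frac{C}{\lambda(1+\ell_j^2\lambda)^{10}},\qquad|\nabla^mC_j|\le C\ell_j^{-m}\quad(1\le m\le8). \tag{9}$$

The third bound follows by integrating the second. Also $\sum_j(C_j(0)-C_j(x))=\beta'\mathfrak a(x)$. Taking $x=(\ell_j,0)$ and writing $C_{<j}=\sum_{i<j}C_i$, we find

$$C_{<j}(0)=b'\log\ell_j+O(1), \tag{10}$$

uniformly in $L$.

## 3. The Renormalization Step.

Fix a scale $j$. Write $\ell=\ell_j$ and $\ell'=L\ell$, and let $\zeta$ be Gaussian with covariance $C_j$. The parameters are chosen in this order: $h$ large, $\kappa$ small, $L\ge100$ large, and $A\ge L^{b+3}$. The constants $C$ may depend on $h$ and $\kappa$, and $C_L$ also on $A$.

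Tile the torus by *blocks* of side $\ell$. Two blocks *touch* if they share at least a corner. A *polymer* $X$ is a union of $|X|$ blocks, and $X^*$ is the set of sites within sup-distance $\ell/4$ of it. To accommodate $\varphi+s\cdot x$, we allow fields to increase by multiples of $2\pi$ around the torus.

An *activity* $K$ assigns to each connected $X$ a function $K(X,\varphi)$ of the field in $X^*$, unchanged when $2\pi$ is added to the field. We put

$$Z_j(K;\varphi)=\sum_{\{X_i\}}\prod_iK(X_i,\varphi),$$

where the sum is over sets of mutually non-touching connected polymers. With $\kappa_j=\kappa(2-\frac1{j+1})$, define

$$H_j(X,\varphi)=\sum_{m=1}^4\ell^{2m-2}\sum_{x\in X^*}|\nabla^m\varphi(x)|^2,\qquad G_j=e^{\kappa_jH_j},\qquad\|\psi\|_{j,X}=\max_{0\le m\le2}\ell^m\sup_{X^*}|\nabla^m\psi|.$$

We require $K(X,\varphi+\psi)$ to be analytic in complex periodic $\psi$ with $\|\psi\|_{j,X}<h$, for each real $\varphi$. Taking the supremum over these $\varphi$ and $\psi$, we set

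$$|K(X)|=\sup\frac{|K(X,\varphi+\psi)|}{G_j(X,\varphi)},\qquad\|K\|=\sup_B\sum_{X\supset B}A^{|X|-1}|K(X)|. \tag{11}$$

The regulator $G_j$ is multiplicative over non-touching polymers. We show in the Appendix that, for any polymer $X$,

$$\mathbb E\,G_j(X,\varphi+\zeta)\le2^{|X|}e^{2\kappa_jH_j(X,\varphi)}, \tag{12}$$

and that

$$\mathbb E\,G_j(X,\varphi+\zeta)\le2^{|X|}e^{\kappa_jH_{j+1}(U,\varphi)} \tag{13}$$

whenever $X^*$ lies within $\ell'/10$ of a polymer $U$ of scale $j+1$.

The component of charge $q$ is $K^{(q)}(X,\varphi)=\frac1{2\pi}\int_0^{2\pi}e^{-iqt}K(X,\varphi+t)\,dt$. It satisfies $\|K^{(q)}\|\le\|K\|$. We put $K^{ch}=K-K^{(0)}$.

All our activities lie in one of the spaces $\mathcal K_s$, with $s$ real, defined by

$$K(X+a,\varphi(\cdot-a))=K(X,\varphi+s\cdot a),\qquad a\in\ell\mathbb Z^2.$$

In each of these spaces $K^{(0)}$ is translation invariant. We call $K$ *symmetric* if it is real for real fields, even in $\varphi$, and invariant under the lattice symmetries that preserve the tiling. Both $Q(B,\varphi)$ and $e_q(B,\varphi)=\ell^{-2}\sum_{x\in B}e^{iq\varphi_x}$ are regarded as activities supported on single blocks.

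We now define the step. For a block $B$ let $f(\varphi)=\mathbb EK^{(0)}(B,\varphi+\zeta)$. Define a number $E(K)=f(0)$ and a vector $v$ by $v\cdot a=f'(0)[a\cdot x]$. Neither depends on $B$. By (12) and Cauchy's estimate, $|E(K)|\le2\|K\|$ and $|v|\le C\ell\|K\|$. For a block $B'$ of scale $j+1$ put

$$V(B',\varphi)=L^2E(K)+\ell^{-2}\,v\cdot\sum_{x\in B'}\nabla\varphi(x).$$

Each connected $X$ is given an *image* at scale $j+1$.

- If $|X|\le10$, we split $K(X)$ into $|X|$ equal parts, one for each block of $X$. The image of a part is the large block containing its block.
- If $|X|>10$, the image is the union $\bar X$ of the large blocks meeting $X$.

In the second case $|\bar X|\le|X|/2$. Indeed, $X$ is covered by a walk of at most $2|X|$ blocks, and any $L$ consecutive blocks of the walk meet at most four large blocks. Hence $|\bar X|\le4+8|X|/L$.

Multiply $\mathbb EZ_j(K;\varphi+\zeta)$ by $\prod_{B'}[1+(e^{-V(B',\varphi)}-1)]$ and expand. Each factor $e^{-V(B',\varphi)}-1$ is given the image $B'$. For connected $U$, let $\mathcal RK(U,\varphi)$ be the sum of the terms whose images have union $U$.

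Every $X^*$ lies within $\ell'/10$ of its image, and $C_j$ has range at most $\ell'/2$. The expectation therefore factors over the components of the union of the images, and

$$\mathbb EZ_j(K;\varphi+\zeta)=e^{M^2\ell^{-2}E(K)}\,Z_{j+1}(\mathcal RK;\varphi). \tag{14}$$

This holds for periodic $\varphi$, since then $\sum_{\mathbb T}\nabla\varphi=0$. For symmetric $K$ we have $v=0$, and it holds for all our fields.

The map $\mathcal R$ preserves $\mathcal K_s$ and symmetry, and it commutes with constant shifts of the field. It is also local, so it makes sense on $\mathbb Z^2$ and agrees there with the torus map on any fixed bounded region when $M$ is large.

Let $\mathcal L$ be the linear part of $\mathcal R$. Put $\lambda_j=L^2e^{-C_j(0)/2}$, which by (10) is comparable to $L^{2-b'/2}$. The step has the following properties.

1. $\mathcal R$ is analytic for $\|K\|\le c_L/(j+1)$, and there $\mathcal N=\mathcal R-\mathcal L$ satisfies
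$$\|\mathcal NK\|\le C_L(j+1)^2\|K\|^2,\qquad\|(\mathcal NK)^{ch}\|\le C_L(j+1)^2\|K\|\,\|K^{ch}\|.$$
2. $\|\mathcal LK\|\le C_1\|K\|$, with $C_1$ independent of $L$.
3. $\mathcal LQ=Q$. For symmetric $K$ there is a real linear functional $\sigma(K)$, with $|\sigma(K)|\le C_2\|K\|$, such that
$$\|\mathcal LK-\sigma(K)Q\|\le C(L^{-1}+\lambda_j)\|K\|.$$
4. $\mathcal Le_{\pm1}=\lambda_je_{\pm1}$. For symmetric $K$ there is a real linear functional $a(K)$, with $|a(K)|\le C\|K^{(1)}\|$, such that
$$\|\mathcal LK^{ch}-\lambda_ja(K)(e_1+e_{-1})\|\le CL^{-1}\lambda_j\|K^{ch}\|.$$

*Proof of property 1.* On the domain of the new norm,

$$|V|\le C_L\|K\|\big(1+\|\nabla\varphi\|_{\ell^2(B')}\big).$$

Let $d=\kappa_{j+1}-\kappa_j=\kappa/((j+1)(j+2))$. Then $e^{-V}-1$ is at most $C_L(j+1)\|K\|$ times $\exp(d\sum_{B'}|\nabla\varphi|^2)$. The same holds for $e^{-V}-1+V$ with the square of this prefactor.

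By (13), each term of $\mathcal RK(U)$ is therefore bounded by $G_{j+1}(U,\varphi)$ times a product of weights. The weight is $2^{|X|}|K(X)|$ for a polymer, shared among its parts, and $C_L(j+1)\|K\|$ for a factor $e^{-V}-1$.

Multiply each weight by $(eA)^{|{\rm image}|}$ and sum over the factors whose image contains a given block. Because $|\bar X|\le|X|/2$ for large polymers, the result is at most $\tau=C_L(j+1)\|K\|$.

The images in a term with $n$ factors are connected, so they carry a spanning tree. A factor with image $U_0$ and $k$ children in the tree contributes at most $(9|U_0|)^k/k!\le9^ke^{|U_0|}$ for their placement. Summing over trees from the leaves inward bounds the norm of all such terms by $(C\tau)^n$. This gives analyticity and the first estimate.

Since $\mathcal NK^{(0)}$ is neutral, $(\mathcal NK)^{ch}=(\mathcal NK-\mathcal NK^{(0)})^{ch}$. The second estimate now follows from Cauchy's estimate, after decreasing $c_L$.

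*Proof of properties 2–4.* We first dispose of polymers with more than one block. By (13), those with $2\le|X|\le10$ contribute at most $2^{10}L^2A^{-1}\|K\|$ to $\|\mathcal LK\|$. The larger ones contribute at most $L^2\sup_{n>10}(2A^{-1/2})^n\|K\|$. Both are $O(L^{-b-1})\|K\|$, which is negligible in all three properties.

It remains to treat the $L^2$ single blocks $B\subset B'$. Fix $x_B\in B$, and let $\Phi=\varphi+\psi$ with $\|\psi\|_{j+1,B'}<h$. Put

$$\tilde\Phi=\Phi-\Phi(x_B),\qquad\Phi_1(x)=\nabla\Phi(x_B)\cdot(x-x_B),\qquad m=h+H_{j+1}(B',\varphi)^{1/2}.$$

The Sobolev inequality on the square $B'^*$ gives $\ell'^k|\nabla^k\Phi|\le Cm$ there for $k=1,2$. Consequently

$$\|\tilde\Phi\|_{j,B}\le\frac{Cm}L,\qquad\|\tilde\Phi-\Phi_1\|_{j,B}\le\frac{Cm}{L^2},\qquad H_j(B,\varphi)\le\frac{Cm^2}{L^2}. \tag{15}$$

Also $\|\psi-\psi(x_B)\|_{j,B}\le h/4$.

Suppose a function $g$ is analytic and obeys

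$$|g(\varphi+\psi)|\le2\|K\|e^{2\kappa_jH_j(B,\varphi)}\qquad\text{for }\|\psi\|_{j,B}<3h/4. \tag{16}$$

By Cauchy's estimate and (15), the remainder of order $k\le3$ in the Taylor expansion of $g(\tilde\Phi)$ about $0$ is at most

$$C\|K\|(m/L)^ke^{Cm^2/L^2}\le C\|K\|L^{-k}G_{j+1}(B',\varphi). \tag{17}$$

In the rest of this proof the factor $G_{j+1}(B',\varphi)$ is understood.

*Neutral terms.* By (12) the function $f$ obeys (16), and $f(\Phi)=f(\tilde\Phi)$. The linear functional

$$f'(0)[\tilde\Phi]-\ell^{-2}v\cdot\sum_{x\in B}\nabla\tilde\Phi(x)$$

vanishes on $\Phi_1$, so it is $O(L^{-2})\|K\|$ by (15). Together with (17) for $k=2$, and a sum over $B$, this proves the neutral part of property 2.

If $K$ is symmetric, then $f'(0)=0$, and the Hessian of $f$ on linear functions is isotropic. Define $\sigma(K)$ by

$$\tfrac12f''(0)[a\cdot x,a\cdot x]=\sigma(K)\,Q(B,a\cdot x).$$

The quadratic form $\frac12f''(0)-\sigma(K)Q$ vanishes on $\Phi_1$, so its value on $\tilde\Phi$ is $O(L^{-3})\|K\|$. Together with (17) for $k=3$, this proves the neutral part of property 3. For $K=Q$ the function $f$ is $Q$ plus a constant, so $\mathcal LQ=Q$.

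*Charged terms.* Let $\theta(x)=C_j(x-x_B)-C_j(0)$. By (9) we may take $h$ so large that $\|\theta\|_{j,B}\le h/4$. For $\pm q>0$, translate $\zeta$ to $\zeta\pm iC_j(\cdot-x_B)$. The constant part of this translation acts on $K^{(q)}$ by multiplication, and we obtain

$$\mathbb EK^{(q)}(B,\Phi+\zeta)=e^{-(|q|-\frac12)C_j(0)}\,e^{iq\Phi(x_B)}\,g_q(\tilde\Phi),$$

$$g_q(\tilde\Phi)=\mathbb E\big[e^{\mp i\zeta(x_B)}K^{(q)}(B,\tilde\Phi+\zeta\pm i\theta)\big].$$

Each $g_q$ obeys (16), and $|e^{iq\Phi(x_B)}|\le e^{|q|h}$. Summing over $B$ and over $q\ne0$ gives $C\lambda_j\|K^{ch}\|$. This completes properties 2 and 3.

The terms with $|q|\ge2$ are smaller by a factor $Ce^{-C_j(0)}\le C/L$. For $q=\pm1$, (17) gives $g_q(\tilde\Phi)=g_q(0)+O(L^{-1})\|K^{(1)}\|$, while (15) gives $e^{iq\Phi(x_B)}=e_q(B,\Phi)+O(L^{-1})$. For symmetric $K$ the number $a(K)=g_1(0)=g_{-1}(0)$ is real and independent of $B$. Since $\sum_Be_q(B)=L^2e_q(B')$, property 4 follows. ∎

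We shall use two versions of the norm (11), with $A=L^{b+3}$. The *weak* norm $\|\cdot\|$ has parameters $(h,2\kappa,A)$, and the *strong* norm $\|\cdot\|^+$ has parameters $(2h,\kappa,A^2)$. We choose $h$, $\kappa$ and $L$ so that properties 1–4 hold for both.

## 4. The Case $s=0$.

All norms in this section are strong. Write $Z_0=\prod_B(1+k(B))$ and $K_0(X)=\prod_{B\subset X}k(B)$, so that $Z_0=Z_0(K_0;\cdot)$. This activity is symmetric.

On the domain of the norm,

$$|k(B)|\le C(|\sigma_0|+\|z\|)\,e^{\kappa H_0(B,\varphi)/4}.$$

After the terms linear in $\sigma_0$ and $z$ are removed, the same bound holds with the small factor squared. Each site lies in at most four of the sets $B^*$. Hence

$$\Big\|K_0-\sigma_0Q-\ell_0^2\sum_{q\ne0}z_qe_q\Big\|^+\le C_L(|\sigma_0|+\|z\|)^2. \tag{18}$$

We first choose $\sigma_0$, working on $\mathbb Z^2$. Put

$$K_{j+1}=\mathcal RK_j,\qquad K_j=\sigma_jQ+R_j,\qquad\sigma_{j+1}=\sigma_j+\sigma(R_j).$$

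Let $\vartheta=L^{-2\nu}$. Since $b'/2-2\ge4\nu$, properties 1 and 3 give, for large $L$,

$$\|R_{j+1}\|^+\le\frac\vartheta2\|R_j\|^++C_L(j+1)^2(\|K_j\|^+)^2,\qquad|\sigma_{j+1}-\sigma_j|\le C_2\|R_j\|^+. \tag{19}$$

Put $\rho_j=2\ell_0^2\|z\|\vartheta^j$ and take $\epsilon$ small. By (18) and (19), if $|\sigma_i|\le2C_2\rho_i$ for all $i\le j$, then $\|R_i\|^+\le\rho_i$ for all $i\le j+1$.

Each $\sigma_j$ is built from finitely many Gaussian integrals and is continuous in $\sigma_0$. Suppose these bounds hold on a closed interval of values of $\sigma_0$, and that $\sigma_j=\pm2C_2\rho_j$ at its two ends. At those ends $\pm\sigma_{j+1}\ge C_2\rho_j\ge2C_2\rho_{j+1}$. So there is a closed subinterval with the same property at scale $j+1$.

We fix $\sigma_0$ in the intersection of these intervals. Then $\beta'=\beta+O(\|z\|)$ and

$$\|K_j\|^+=O(\|z\|\,\ell_j^{-2\nu}). \tag{20}$$

We next follow the charged part. Write

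$$K_j^{ch}=y_j(e_1+e_{-1})+S_j,\qquad y_0=\ell_0^2z_1,\qquad y_{j+1}=\lambda_j\big(y_j+a(S_j)\big).$$

Divide $y_j$, $\|S_j\|^+$ and $\|S_j^{(1)}\|^+$ by $\prod_{i<j}\lambda_i$, and call the results $\hat y_j$, $n_j$ and $n_j'$. Apply property 4 to $S_j$ and to $S_j^{(1)}+S_j^{(-1)}$, and use property 1. This gives

$$n_{j+1}\le\frac CLn_j+t_j,\qquad n'_{j+1}\le\frac CLn'_j+t_j,\qquad|\hat y_{j+1}-\hat y_j|\le Cn_j',$$

where $t_j=C_L(j+1)^2\rho_j(|\hat y_j|+n_j)$.

By (18), $n_0=O(\|z\|)$ and $n_0'=O(\|z\|^2)$. Induction gives

$$\hat y_j=O(\|z\|),\qquad n_j=O(\|z\|\vartheta^{j/2}),\qquad n_j'=O(\|z\|^2\vartheta^{j/2}).$$

Thus $\hat y_j$ converges to a limit $\ell_0^2z_*$, with $z_*=z_1+O(\|z\|^2)$. Using (10), we conclude that

$$\big\|K_j^{ch}-Y_j(e_1+e_{-1})\big\|^+=O(\ell_j^{1-\alpha/2-\nu}),\qquad Y_j=z_*\ell_j^2e^{-C_{<j}(0)/2}=O(\ell_j^{1-\alpha/2}). \tag{21}$$

By locality, $\sigma_i$ and $y_i$ are the same on the torus for $i\le j$ once $N$ is large. The same recursions then give (20) and (21) on the torus.

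## 5. The Case $s\ne0$.

Fix a large $j$ and put

$$\ell=\ell_j,\qquad J=\lceil b\rceil j,\qquad\gamma=\frac\nu{4b},\qquad r=\ell^{-\nu/4}.$$

Note that $\ell_J^{-1}=O(\ell^{-b})$ and $\alpha+1\le b$. We consider flows with $|s|\le\ell^{-1-\gamma}$, and we take $N$ large.

Define the tilted activity on periodic fields by

$$K_s(X,\varphi)=K_j(X,\varphi+s\cdot x).$$

It lies in $\mathcal K_s$. We have $H_j(X,\varphi+s\cdot x)\le2H_j(X,\varphi)+C|X|\ell^2|s|^2$, so tilting costs at most $2^{|X|}$ in the weak regulator. The weak norm of a tilted activity is therefore at most twice the strong norm of the original.

Now let $K$ be any complex activity in $\mathcal K_s$ at scale $j$, with $\|K\|\le r$. Let $K^i$ be its iterates under $\mathcal R$, starting from $K^j=K$. Choose $L$ so that $(2C_1)^b\le L^{\nu/8}$. Properties 1 and 2 then give

$$\|K^i\|\le(2C_1)^{i-j}\|K\|\le\ell^{-\nu/8},\qquad j\le i\le J.$$

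No further adjustment of the stiffness is needed over this range of scales. Define

$$F(K)=\sum_{i=j}^{J-1}\ell_i^{-2}E(K^i),\qquad\text{so that}\quad|F(K)|\le4\ell^{-2}\|K\|. \tag{22}$$

This function is analytic on the ball of radius $r$ and invariant under constant shifts of the field. By locality it does not depend on $N$. If $\zeta'$ has covariance $C'=\sum_{j\le i<J}C_i$, then (14) gives

$$\mathbb EZ_j(K;\varphi+\zeta')=e^{M^2F(K)}Z_J(K^J;\varphi). \tag{23}$$

We must bound the last factor. Let $n_J=M^2\ell_J^{-2}$ be the number of blocks at scale $J$. The Kotecký–Preiss criterion [21] states here that if $\sum_{X\supset B}|K^J(X,\varphi)|e^{|X|}\le1/9$ for every $B$, then $Z_J$ has an analytic logarithm of modulus at most $n_J$. Consequently

$$|\log Z_J(K^J;\varphi)|\le n_J\qquad\text{if }H_J(B,\varphi)\le C_3\text{ for all blocks }B. \tag{24}$$

This holds for any fixed $C_3$, once $L$ and $j$ are large.

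Take $K=K_s$, and integrate $Z_J$ over the part of the field that remains.

For an upper bound we use $|Z_J|\le e^{n_J}G_J(\mathbb T,\varphi)$. The expectation of this regulator is at most $2^{n_J}$, by the Appendix.

For a lower bound we note that $Z_J>0$ everywhere, because it is a positive multiple of a Gaussian average of $Z_0$. By (9) we can choose $C_3$ so that each event $\{H_J(B,\varphi)\le C_3\}$ has probability at least $1/2$. These events are symmetric and convex. The Gaussian correlation inequality [22] says that such events are positively correlated, so their intersection has probability at least $2^{-n_J}$. On that intersection (24) applies.

Thus $\log\mathbb EZ_J=O(n_J)$. The constants extracted before scale $j$ do not depend on $s$, and they cancel in (8). We arrive at

$$p(s)=-\frac{\sigma_0}2|s|^2+F(K_s)-F(K_j)+O(\ell_J^{-2}), \tag{25}$$

for every limit point $p$.

By (20) and (22), both values of $F$ are $O(\ell^{-2-2\nu})$. Taking the largest $j$ with $|s|\le\ell_j^{-1-\gamma}$, we obtain (4) for any $\delta\le\nu$.

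## 6. The Behavior as $s\to0$.

We keep the notation of Section 5. Call a function of $s$ *regular* if, for $|s|\le\ell^{-1-\gamma}$, it equals a polynomial of degree less than $n$ up to an error $O(\ell^{-\alpha-\nu/2})$. Here $n$ is a fixed integer larger than $b/\gamma$, and the polynomial may depend on $j$. We shall show that $p-z_*^2\Psi$ is regular, where

$$\Psi(s)=\sum_{x\in\mathbb Z^2}e^{-\beta'\mathfrak a(x)}e^{is\cdot x}.$$

We expand $F(K_s)$ about $K_s^{(0)}$. The first-order term vanishes, because $F$ is invariant under constant shifts and $K_s^{ch}$ averages to zero under them.

By (22), the $k$th derivative of $F$ is $O(\ell^{-2}r^{1-k})$ on the ball of radius $r/2$. By (20) and (21), each of the following three changes costs $O(\ell^{-\alpha-\nu/2})$:

- dropping the third-order remainder;
- moving the base point of the second derivative from $K_s^{(0)}$ to $0$;
- replacing $K_s^{ch}$ by the tilt of $Y_j(e_1+e_{-1})$.

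Let $e_{\pm1,s}$ be the tilts of $e_{\pm1}$. By shift invariance, the quadratic part of $F(te_{1,s}+t'e_{-1,s})$ has the form $tt'D(s)$. Hence

$$F(K_s)=F(K_s^{(0)})+Y_j^2D(s)+O(\ell^{-\alpha-\nu/2}). \tag{26}$$

*The neutral term is regular.* Discard from $K_s^{(0)}$ the polymers with more than $j$ blocks. The discarded part has weak norm at most $2(2/A)^j\|K_j\|^+=O(\ell^{-b})$.

On each remaining polymer choose a site $x_X$. Neutrality allows us to replace $s\cdot x$ by $s\cdot(x-x_X)$. For *complex* $s$ with $|s|\le c/(j\ell)$, this function has norm less than $h$ on $X$. The strong norm allows complex fields of size $2h$. So the truncated activity is analytic in $s$ on this ball, with weak norm at most $\|K_j\|^+$.

Its image under $F$ is then bounded and analytic on the same ball. For $|s|\le\ell^{-1-\gamma}$ it differs from its Taylor polynomial of degree $n-1$ by $O(j^n\ell^{-n\gamma})=O(\ell^{-b})$.

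*The charged term is explicit.* Put $K=te_{1,s}+t'e_{-1,s}$ and $\varphi=0$ in (23). Take logarithms and compare the coefficients of $tt'$. By (24) and Cauchy's estimate, the factor $Z_J$ contributes $O(\ell_J^{-2}r^{-2})$ per site. The left side is a Gaussian integral, and we find

$$Y_j^2D(s)=z_*^2\,e^{-C_{<J}(0)}\sum_{x\in\mathbb Z^2}e^{is\cdot x}\big(\chi(x)e^{C'(x)}-1\big)+O(\ell^{-b}). \tag{27}$$

Here $\chi(x)$ is the fraction of sites $y$ for which the blocks of $y$ and $y+x$ are distinct and do not touch.

For $|x|_\infty\ge2\ell$ we have $\chi(x)=1$ and $C'(x)=C_{<J}(x)$. The summand in (27) then vanishes for $|x|_\infty>\ell_J/2$. Below that distance, (9) gives

$$C_{<J}(0)-C_{<J}(x)=\beta'\mathfrak a(x)+O(|x|/\ell_J).$$

So the terms of (27) and of $z_*^2\Psi$ with $|x|_\infty\ge2\ell$ differ in total by at most

$$O\Big(\ell_J^{-1}\sum_{x\neq0}|x|^{1-b'}+\ell_J^{2-b'}\Big)=O(\ell^{-b}).$$

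The terms with $|x|_\infty<2\ell$, in either sum, have coefficients of bounded total mass, by (3) and (10). They therefore equal their Taylor polynomials up to $O((\ell|s|)^n)=O(\ell^{-b})$. With (25) and (26), this proves that $p-z_*^2\Psi$ is regular.

We now remove the dependence on $j$. Put $r_j=\ell_j^{-1-\gamma}$. Our choice of $\gamma$ gives $(\alpha+\nu/2)/(1+\gamma)\ge\alpha+\nu/5$. Pick a non-integer $\omega$ between $\alpha+\nu/10$ and $\alpha+\nu/5$. We have found polynomials $\Pi_j$ of degree less than $n$ with

$$|p-z_*^2\Psi-\Pi_j|=O(r_j^\omega)\qquad\text{for }|s|\le r_j.$$

The coefficients of order $k$ in $\Pi_{j+1}-\Pi_j$ are then $O(r_j^{\omega-k})$. For $k<\omega$ the coefficients of $\Pi_j$ converge at this rate. For $k>\omega$ they are themselves $O(r_j^{\omega-k})$. Hence there is a single polynomial $\Pi_\infty$ with

$$p(s)=\Pi_\infty(s)+z_*^2\Psi(s)+O(|s|^\omega). \tag{28}$$

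It remains to expand $\Psi$. By (3),

$$e^{-\beta'\mathfrak a(x)}=e^{-\beta'c_0}|x|^{-\alpha-2}+O(|x|^{-\alpha-4}).$$

The correction has a finite moment of order $\omega$, so it contributes a polynomial plus $O(|s|^\omega)$.

For the main term, smooth $|x|^{-\alpha-2}$ inside the unit disk and apply Poisson summation. The non-zero reciprocal lattice vectors give a function that is smooth near $s=0$. The zero vector gives, up to an entire function, the Fourier transform of the regularized distribution $|x|^{-\alpha-2}$. Up to a polynomial this is $u_\alpha$ [23].

Substituting in (28) gives (5) with $\delta=\nu/10$. The Theorem is proved. ∎

## 7. Conclusion.

Suppose that $z_1\ge C_L\|z\|^2>0$, so that $z_*\ne0$. This holds at small overall fugacity for any fixed ratios $z_q/z_1$ with $\|z\|/z_1$ finite. The function $u_\alpha$ is not a polynomial plus $o(|s|^\alpha)$. It follows from (5) that *$p$ has a Taylor expansion of order $n$ at zero flow if and only if $n<2\pi\Upsilon-2$.*

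The response of order $2k$ therefore exists precisely when

$$\Upsilon>\frac{k+1}\pi.$$

The case $k=1$ is the Nelson–Kosterlitz value. In the dilute limit the thresholds lie at $T=2T_{kt}/(k+1)$. For example, between $\frac23T_{kt}$ and $T_{kt}$ the linear response is finite but the fourth-order coefficient does not exist.

The superfluid phase thus has a singularity at zero flow, as Speliotopoulos and Morrison proposed, but its form is different. There is no term in $\log|s|$ alone. The regular expansion which they assumed holds only to a finite order fixed by the stiffness. The singular term is exactly that of independent pairs of unit vortices, with coupling $\beta'$ and fugacity $z_*$. Higher circulations affect it only through these two numbers.

By (7), $|s|^2/2\beta-p(s)$ is the surface tension, measured from zero slope, of the height model with periodic potential $-\log w$. That surface tension is therefore only finitely differentiable at zero slope, although the surface is rough.

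The result has three limitations. It concerns vortices on a lattice, at fugacities that are small depending on the temperature. It excludes the transition line itself. Finally, we have not shown that $p_N$ converges. The expansion holds instead for all of its limit points along the tori of side $100L^N$, with the same coefficients.

## APPENDIX

We prove (12) and (13). Let $S=X^*$ and

$$\mathsf H=\kappa_j\sum_{m=1}^4\ell^{2m-2}(\nabla^m)^*1_S\nabla^m,\qquad T=C_j^{1/2}\,\mathsf H\,C_j^{1/2}.$$

By (9), $\ell^{2m-2}\lambda^m\hat C_j\le C$ for $1\le m\le4$. Hence $\|T\|\le C\kappa\le1/4$. The pointwise bounds in (9) give ${\rm Tr}\,T\le C\kappa|X|$. Completing the square,

$$\mathbb EG_j(X,\varphi+\zeta)\le e^{2{\rm Tr}\,T}\exp\Big(\kappa_jH_j(X,\varphi)+4\|C_j^{1/2}\mathsf H\varphi\|_2^2\Big), \tag{A1}$$

and $e^{2{\rm Tr}\,T}\le2^{|X|}$ for small $\kappa$.

The part of $C_j^{1/2}\mathsf H\varphi$ of order $m$ has squared norm at most

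$$C\kappa^2\ell^{2m-2}\sum_S|\nabla^m\varphi|^2. \tag{A2}$$

This proves (12). Only the second bound in (9) was needed, so (12) also holds for the torus covariance $\sum_{i\ge j}C_i$ with its zero mode removed. That is the form used in Section 5.

For (13) the term $m=1$ must be improved. Choose a cutoff $0\le\eta\le1$ which equals $1$ within $\ell'/8$ of $U$, vanishes beyond $\ell'/5$, and has $|\nabla\eta|\le C/\ell'$. Write

$$1_S\nabla\varphi=\eta\nabla\varphi-(\eta-1_S)\nabla\varphi.$$

Both $\eta-1_S$ and $\nabla\eta$ are supported in $U^*\setminus S$. We use $\hat C_j\le C\ell'^2$ on the first piece and $\lambda\hat C_j\le C$ on the second, and obtain

$$\|C_j^{1/2}\nabla^*1_S\nabla\varphi\|_2^2\le C\sum_{U^*\setminus S}|\nabla\varphi|^2+C\ell'^2\sum_{U^*}|\nabla^2\varphi|^2.$$

With (A2) for $m\ge2$, the exponent in (A1) is therefore at most

$$\kappa_j\sum_S|\nabla\varphi|^2+C\kappa^2\sum_{U^*\setminus S}|\nabla\varphi|^2+C(\kappa L^{-2}+\kappa^2)\sum_{m=2}^4\ell'^{\,2m-2}\sum_{U^*}|\nabla^m\varphi|^2.$$

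This is at most $\kappa_jH_{j+1}(U,\varphi)$ when $\kappa$ is small and $L$ is large. The choice of $\kappa$ does not depend on $L$, as Section 3 requires.
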